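# A short proof that the Eisenstein ideal at prime-square level has constant rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N,p\ge5$ be primes with $p\mid N+1$. Lang and Wake proved that the $p$-adic Eisenstein Hecke algebra of weight $2$ and level $N^2$ is the inversion-invariant subring of the group ring of the $p$-part of $\mathbb F_{N^2}^\times$. We give a short proof by writing the isomorphism down as a difference of two traces. The proof uses only newform theory, the basic properties of the modular curve of full level $N$, and the ordinary character table of $\mathrm{PGL}_2(\mathbb F_N)$.

## 1. Introduction

Let $N,p\ge 5$ be primes with $p\mid N+1$, and write $N+1=p^rh$ with $p\nmid h$. Note that $p\nmid N-1$. The letter $\ell$ always denotes a prime different from $N$; we allow $\ell=p$.

Let $\Delta$ be the Sylow $p$-subgroup of $\mathbb F_{N^2}^\times$, a cyclic group of order $p^r$. Put $\Lambda=\mathbb Z_p[\Delta]$, and let $\Lambda^+$ be the subring fixed by $[\delta]\mapsto[\delta^{-1}]$.

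Consider the ring generated by all the Hecke operators $T_n$ on $M_2(\Gamma_0(N^2))$. As in [LW2, §3.1], let $\mathbb T$ be its completion at the maximal ideal
$$\mathfrak m=(p,\ T_N,\ T_\ell-\ell-1 : \ell\neq N).$$
The Eisenstein ideal $I\subset\mathbb T$ is generated by $T_N$ and the $T_\ell-\ell-1$.

**Theorem** (Lang–Wake [LW2, Theorem 1.1]). *There is a canonical isomorphism of $\mathbb Z_p$-algebras $\mathbb T\cong\Lambda^+$ which carries $I$ onto the augmentation ideal.*

### Previous proofs

Lang and Wake [LW2] prove an $R=\mathbb T$ theorem. They use finite-flat pseudodeformation rings, computations in Galois cohomology, a local deformation ring at $N$, Wiles's numerical criterion, and the constant-term computations of [LW1].

The simplest previous proof that we know is due to Lang, Pollack and Wake [LPW]. They deduce the theorem, over a sufficiently large coefficient ring $\mathcal O$, from a general structure theorem for spaces of modular forms.

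Using results of Serre and Nakajima [Na], they show that the forms of full level $N$ give a projective $\mathcal O[\mathrm{PGL}_2(\mathbb F_N)]$-module, and that its Eisenstein part lies in the principal block. They then use block theory to identify the two projective indecomposable modules of that block and to compute the homomorphisms between them. The ring $\mathcal O[\Delta]^+$ appears as the endomorphism ring of one of these modules (compare [Pa]). Mazur's results at level $N$ [Ma] determine the multiplicities.

### What is new

We give a formula for the isomorphism and verify it directly. Let $W$ and $L$ be the Eisenstein parts of the modules of weight $2$ forms of level $\Gamma_0(N^2)$ and of full level $N$, defined in §3. The module $L$ is free over $\Lambda$, and the isomorphism is
$$\boxed{\ \Phi(t)=h\cdot\operatorname{Tr}_{\mathbb Z_p}(t\mid W)-\operatorname{Tr}_{\Lambda}(t\mid L).\ }\tag{1}$$
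Taking $t=1$ proves both the existence and the uniqueness of the congruent cusp forms. Taking $t$ arbitrary embeds $\mathbb T$ in $\Lambda^+$. Explicit conjugacy class sums show that the embedding is onto.

We owe to [LPW] the passage to full level $N$ and the relevance of projectivity. Lemmas 3 and 4 below are elementary counterparts of their block and projectivity statements. Lemma 1 uses an argument of Mazur. All of these lemmas are proved here.

The simplification is that (1) replaces the modular representation theory. We need no blocks, projective covers or endomorphism rings of such covers. The only modules whose integral structure over a group ring matters are free modules over the commutative ring $\Lambda$. No heavier tool takes the place of block theory: the proof uses neither Galois representations nor the Jacquet–Langlands correspondence. It works over $\mathbb Z_p$ and quotes no result of [LW1], [LW2] or [LPW].

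We do not reprove the auxiliary statement $R=\mathbb T$ of [LW2], or the results of [LPW] for other weights, levels and residual representations.

## 2. Three standard inputs

Put $K=\overline{\mathbb Q}_p$ and fix an embedding $\overline{\mathbb Q}\subset K$. The symbol $\equiv$ means congruence modulo the maximal ideal of the valuation ring of $K$. Recall that a root of unity $\zeta\equiv1$ has $p$-power order. A subscript $K$ denotes extension of scalars.

### (A) Newforms

See [AL] and [DS, §§4.6, 5.8]. Let
$$E_N=\frac{N-1}{24}+\sum_{n\ge1}\Big(\sum_{d\mid n,\ N\nmid d}d\Big)q^n\in M_2(\Gamma_0(N)).$$
The $T_\ell$ are simultaneously diagonalizable on $M_2(\Gamma_0(N^2),K)$. Their common eigenspaces are:

- the planes spanned by $g(z)$ and $g(Nz)$, where $g$ is $E_N$ or a cuspidal newform of level $N$;
- the lines spanned by the cuspidal newforms of level $N^2$, which are killed by $T_N$;
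- the lines spanned by the Eisenstein series with eigenvalues $\chi(\ell)+\ell\chi(\ell)^{-1}$, where $\chi$ is a nontrivial Dirichlet character modulo $N$.

### (B) The modular curve of full level $N$

See [Ka, §§1.4–1.7, 1.11] and [DI, §12.3]. Let $X/\mathbb Z_p$ be the compactified moduli scheme of elliptic curves $A$ with a basis of $A[N]$. It is a smooth projective curve with an action of $\mathrm{GL}_2(\mathbb F_N)$. Each component of a geometric fibre is a copy of $X(N)$ and is preserved by $\mathrm{SL}_2(\mathbb F_N)$. The stabilizer of a cusp in $\mathrm{SL}_2(\mathbb F_N)$ has order $2N$.

The module of weight $2$ forms
$$\widetilde M=H^0(X,\Omega^1(\mathrm{cusps}))$$
is finite and free over $\mathbb Z_p$, and its formation commutes with base change. The $T_\ell$ act on it, commuting with each other and with $\mathrm{GL}_2(\mathbb F_N)$.

The $q$-expansion principle holds on each component. A form is integral if its expansion at $\infty$ is integral, and a form in characteristic $0$ or $p$ is determined by that expansion.

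An $\mathrm{SL}_2(\mathbb F_N)$-invariant form on a component is a form of level one. Over a field $k$ of characteristic $0$ or $p\geq5$, the ring of level one forms is $k[c_4,c_6]$, with generators of weights $4$ and $6$ [De]. Hence, over such a field,
$$\text{an }\mathrm{SL}_2(\mathbb F_N)\text{-invariant form of weight }2\text{ is zero.}\tag{2}$$

Let $M\subset\widetilde M$ be the submodule fixed by the scalar matrices. It is a module for $G=\mathrm{PGL}_2(\mathbb F_N)$. Let $D\subset B\subset G$ be the diagonal and upper triangular subgroups. There are $T_\ell$-equivariant identifications
$$M^B=M_2(\Gamma_0(N),\mathbb Z_p),\qquad M^D=M_2(\Gamma_0(N^2),\mathbb Z_p).\tag{3}$$
For the second, a basis of $A[N]$ up to diagonal matrices is a pair $(H_1,H_2)$ of complementary subgroups of order $N$. This is equivalent to the cyclic $N^2$-isogeny $A/H_1\to A\to A/H_2$. In classical terms, the identification sends a form $f(z)$ on $\Gamma_0(N^2)$ to $f(z/N)$.

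### (C) The character table of $G$

See [FH, §5.2]. A choice of $\mathbb F_N$-basis of $\mathbb F_{N^2}$ embeds $\mathbb F_{N^2}^\times$ in $\mathrm{GL}_2(\mathbb F_N)$. Its image $C$ in $G$ is cyclic of order $N+1$. Since $p\nmid N-1$, the group $\Delta$ lies in $\mathrm{SL}_2(\mathbb F_N)$ and maps isomorphically onto the Sylow $p$-subgroup of $C$. We identify the characters of $\Delta$ with the characters of $C$ of $p$-power order.

For $c\in C$, put
$$z_c=\sum_{g\in G/C}gcg^{-1}\in\mathbb Z[G].$$
This element is central and does not depend on the chosen basis. By Schur's lemma, it acts on an irreducible $K$-representation $V$ by the scalar $N(N-1)\operatorname{Tr}(c\mid V)/\dim V$.

The one-dimensional representations of $G$ are $1$ and the quadratic character $\eta$ of the determinant. The character $\eta$ is nontrivial on $C$. The remaining irreducible representations are listed below, where $c\in C\smallsetminus\{1\}$ and $\theta$ is a character of $C$ with $\theta^2\ne1$.

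| $V$ | $\dim V$ | $\dim V^D$ | $\operatorname{Tr}(c\mid V)$ | scalar of $z_c$ |
|---|---|---|---|---|
| $\mathrm{St}$ | $N$ | $2$ | $-1$ | $1-N$ |
| $\mathrm{St}\otimes\eta$ | $N$ | $1$ | $-\eta(c)$ | $(1-N)\eta(c)$ |
| principal series | $N+1$ | $1$ | $0$ | $0$ |
| $\pi_\theta\cong\pi_{\theta^{-1}}$ | $N-1$ | $1$ | $-\theta(c)-\theta(c)^{-1}$ | $-N(\theta(c)+\theta(c)^{-1})$ |

Here $\operatorname{Ind}_B^G1=1\oplus\mathrm{St}$, so only $1$ and $\mathrm{St}$ have nonzero $B$-fixed vectors.

## 3. Proof of the theorem

### Step 1. The eigenforms

Call an eigenspace in (A), or an eigenform in it, *congruent* if its eigenvalues satisfy $a_\ell\equiv1+\ell$ for all $\ell$.

**Lemma 1.** *Apart from the plane containing $E_N$, every congruent eigenspace is spanned by a cuspidal newform of level $N^2$.*

*Proof.* Suppose that $\chi(\ell)+\ell\chi(\ell)^{-1}\equiv1+\ell$ for all $\ell$. Choose $\ell\equiv1\pmod p$ which is a primitive root modulo $N$. Then $(\chi(\ell)-1)^2\equiv0$, so $\chi$ has $p$-power order. As $p\nmid N-1$, it is trivial.

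It remains to exclude a congruent cuspidal newform $g$ of level $N$. We follow [Ma, §II.5]. Put $F=E_N-g$. The Hecke recursions give $a_n(F)\equiv0$ for $N\nmid n$, while $a_0(F)=(N-1)/24$ is a unit.

The form $F(z/N)$ on $X(N)$ is integral and is invariant under $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The expansion of its reduction involves only integral powers of $q$, so the reduction is also invariant under $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. These two matrices generate $\mathrm{SL}_2(\mathbb F_N)$, and the reduction is nonzero. This contradicts (2). ∎

Put $E(z)=E_N(z)-E_N(Nz)$, so that $T_NE=0$, whereas $T_NE_N=E_N$. Let $\mathcal F$ consist of $E$ and the normalized congruent cuspidal newforms of level $N^2$. We do not yet know that any such newforms exist.

Let
$$W=M_2(\Gamma_0(N^2),\mathbb Z_p)_{\mathfrak m}.$$
This is a direct summand of $M^D$ on which $\mathbb T$ acts faithfully. By Lemma 1, $\mathcal F$ is a basis of $W_K$. In particular, $T_N=0$ on $W$, and every form in $W$ has constant term $0$ at $\infty$.

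For $t\in\mathbb T$ and $f\in\mathcal F$, write $t(f)$ for the eigenvalue of $t$ on $f$. The map $t\mapsto(t(f))_f$ gives an identification
$$\mathbb T=\mathbb Z_p\big[(a_\ell(f))_{f\in\mathcal F}:\ell\ne N\big]\subset K^{\mathcal F}.\tag{4}$$
It follows that
$$t(f)\equiv t(E)\quad\text{for all }t\text{ and }f,\qquad\qquad I=\{t\in\mathbb T:t(E)=0\}.\tag{5}$$

### Step 2. Their representations

The $T_\ell$ generate a finite commutative $\mathbb Z_p$-algebra of endomorphisms of $M$, and such an algebra is a product of local rings. Let $L$ be the localization of $M$ at the maximal ideal $(p,\ T_\ell-\ell-1:\ell\neq N)$. It is a direct summand of $M$ as a $\mathbb Z_p[G]$-module.

For $f\in\mathcal F$, let $V_f\subset M_K$ be the subspace on which each $T_\ell$ acts by $a_\ell(f)$.

**Lemma 2.** *We have $L_K=\bigoplus_{f\in\mathcal F}V_f$. Each $V_f$ is an irreducible representation of $G$ of dimension greater than $1$, and $V_f\cong\mathrm{St}$ if and only if $f=E$.*

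*Proof.* By (2), $M_K$ contains neither $1$ nor $\eta$. By the table, every irreducible constituent of $M_K$ therefore has a nonzero $D$-fixed vector. So $M_K^D$ generates $M_K$ under $G$. Hence the $T_\ell$ are simultaneously diagonalizable on $M_K$, with the same systems of eigenvalues as on $M_K^D$. The first assertion now follows from (3) and Lemma 1.

If $f\ne E$, then $\dim V_f^D=1$ by (A), so $V_f$ is irreducible and is not $\mathrm{St}$. The space $V_E$ contains the $B$-fixed vector $E_N$, so it contains $\mathrm{St}$. Since $\dim V_E^D=2=\dim\mathrm{St}^D$, it has no other constituent. ∎

By (4) and Lemma 2, the algebra generated by the $T_\ell$ on $L$ is again $\mathbb T$. Thus $\mathbb T$ acts on $L$, commuting with $G$, and $t$ acts on $V_f$ by the scalar $t(f)$.

### Step 3. Class sums are Hecke operators

Let $\theta_E$ be the trivial character of $\Delta$.

**Lemma 3.**

(a) *For each $f\in\mathcal F\smallsetminus\{E\}$, there is a nontrivial character $\theta_f$ of $\Delta$ such that $V_f\cong\pi_{\theta_f}$.*

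(b) *For each $\delta\in\Delta\smallsetminus\{1\}$, there is $y_\delta\in\mathbb T$ such that $y_\delta(f)=\theta_f(\delta)+\theta_f(\delta)^{-1}$ for all $f\in\mathcal F$.*

*Proof.* We first check that the usual pairing
$$\mathbb T\times W\to\mathbb Z_p,\qquad (t,g)\mapsto a_1(tg),$$
is perfect. It has no kernel in $\mathbb T$, because $a_1(tf)=t(f)$ for $f\in\mathcal F$. So $\operatorname{rank}\mathbb T\le\operatorname{rank}W$. The induced map $W/pW\to\operatorname{Hom}(\mathbb T,\mathbb F_p)$ is injective, because $a_1(T_ng)=a_n(g)$ and $a_0(g)=0$. These two facts give perfectness. Thus $W\cong\operatorname{Hom}(\mathbb T,\mathbb Z_p)$ as $\mathbb T$-modules, and $\operatorname{End}_{\mathbb T}(W)=\mathbb T$.

The central element $z_c\in\mathbb Z[G]$ preserves $M^D$. By Lemma 2, it multiplies each $f\in\mathcal F$ by a scalar. So it preserves $W=M^D\cap W_K$ and commutes with $\mathbb T$. It therefore acts on $W$ as an element of $\mathbb T$, which we also call $z_c$.

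(a) Let $c$ generate $C$. By (5),
$$z_c(f)\equiv z_c(E)=1-N\equiv2.$$
The scalars in the last three rows of the table are congruent to $-2$, $0$ and $\theta(c)+\theta(c)^{-1}$ respectively. Hence $V_f\cong\pi_\theta$ with $(\theta(c)-1)^2\equiv0$. So $\theta$ has $p$-power order.

(b) Let $\varepsilon\in C$ be the element of order $2$. Then $\theta_f(\varepsilon)=1$ for all $f$. By the first and last rows of the table,
$$y_\delta=2+\frac{z_\varepsilon-z_\delta}{N}$$
has the required eigenvalues. ∎

### Step 4. Freeness

**Lemma 4.** *The $\Lambda$-module $L$ is free.*

*Proof.* Let $Y$ be a component of $X_{\overline{\mathbb F}_p}$. The group $\Delta$ acts freely on $Y$. Indeed, an elliptic curve over $\overline{\mathbb F}_p$ has $2$, $4$ or $6$ automorphisms, the cusp stabilizers have order $2N$, and $p\nmid 6N$.

So $Y\to Y/\Delta$ is étale of degree $p^r$, and
$$H^0(Y,\Omega^1(\mathrm{cusps}))^\Delta=H^0(Y/\Delta,\Omega^1(\mathrm{cusps})).$$
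On a curve of genus $g$ with $s>0$ cusps, Riemann–Roch gives $\dim H^0(\Omega^1(\mathrm{cusps}))=g-1+s$. Passing from $Y$ to $Y/\Delta$ divides both $g-1$ and $s$ by $p^r$. Summing over the components, we get
$$d:=\dim_{\mathbb F_p}(\widetilde M/p\widetilde M)^\Delta=p^{-r}\operatorname{rank}_{\mathbb Z_p}\widetilde M.$$

Let $\delta$ generate $\Delta$. The kernel of $[\delta]-1$ on $\widetilde M/p\widetilde M$ has dimension $d$, hence so does its cokernel. The ring $\Lambda$ is local with maximal ideal $(p,[\delta]-1)$, so Nakayama's lemma gives a surjection $\Lambda^d\to\widetilde M$. It is an isomorphism, since both sides are free of the same rank over $\mathbb Z_p$.

Finally, $M$ is a $\Lambda$-direct summand of $\widetilde M$, because the group of scalar matrices has order prime to $p$. So $L$ is also a direct summand. Thus it is projective over the local ring $\Lambda$, and hence free. ∎

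### Step 5. The trace

By Lemma 4, formula (1) defines a $\mathbb Z_p$-linear map $\Phi:\mathbb T\to\Lambda$. Let $\theta$ be any character of $\Delta$, extended to a homomorphism $\Lambda\to K$. We compute $\theta(\Phi(t))$.

The table and Lemma 3(a) give the identities of characters
$$V_E|_C=\mathrm{reg}_C-1,\qquad V_f|_C=\mathrm{reg}_C-\theta_f-\theta_f^{-1}\quad(f\ne E),$$
where $\mathrm{reg}_C$ is the regular representation. The character $\theta$ occurs $h$ times in $\mathrm{reg}_C|_\Delta$, and $\theta_f\neq\theta_f^{-1}$ when $f\neq E$. So the multiplicity of $\theta$ in $V_f|_\Delta$ is $h-1$ if $f$ belongs to
$$\mathcal F_\theta=\{f\in\mathcal F:\theta_f=\theta\text{ or }\theta_f=\theta^{-1}\},$$
and it is $h$ otherwise.

Now $\theta(\operatorname{Tr}_\Lambda(t\mid L))$ is the trace of $t$ on $L\otimes_{\Lambda,\theta}K$, which is the $\theta$-eigenspace of $L_K$. By Lemma 2, this trace equals
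$$h\sum_{f\in\mathcal F}t(f)-\sum_{f\in\mathcal F_\theta}t(f).$$
The first term is $h\operatorname{Tr}_{\mathbb Z_p}(t\mid W)$. Therefore
$$\theta(\Phi(t))=\sum_{f\in\mathcal F_\theta}t(f).\tag{6}$$

Take $t=1$. The element $\Phi(1)=h\operatorname{rank}_{\mathbb Z_p}W-\operatorname{rank}_\Lambda L$ is an integer, so (6) shows that $\#\mathcal F_\theta$ does not depend on $\theta$. For the trivial character, $\mathcal F_\theta=\{E\}$. Hence **each $\mathcal F_\theta$ consists of exactly one form** $f_\theta$, and (6) becomes
$$\theta(\Phi(t))=t(f_\theta)\qquad\text{for all }t\in\mathbb T\text{ and all }\theta.\tag{7}$$

An element of $\Lambda$ is determined by its images under the characters $\theta$. So (7) has the following consequences.

- $\Phi$ is a homomorphism of $\mathbb Z_p$-algebras, because each map $t\mapsto t(f_\theta)$ is one.
- $\Phi$ is injective by (4), because every $f\in\mathcal F$ is some $f_\theta$.
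- $\Phi(\mathbb T)\subset\Lambda^+$, because $f_\theta=f_{\theta^{-1}}$.
- $\Phi(y_\delta)=[\delta]+[\delta^{-1}]$, by Lemma 3(b). These elements and $1$ span $\Lambda^+$ over $\mathbb Z_p$, so $\Phi(\mathbb T)=\Lambda^+$.
- The augmentation of $\Phi(t)$ is $t(E)$. By (5), $\Phi$ therefore carries $I$ onto the augmentation ideal.

The isomorphism is canonical: its inverse sends $[\delta]+[\delta^{-1}]$ to $2+(z_\varepsilon-z_\delta)/N$ for $\delta\neq1$, and these class sums involve no choices. This proves the theorem. ∎

## 4. Consequences and a remark

**Corollary.** *There are exactly $(p^r-1)/2$ normalized cuspidal eigenforms of weight $2$ on $\Gamma_0(N^2)$ with $a_\ell\equiv1+\ell$ for all $\ell\ne N$. They are newforms and also satisfy $a_N=0\equiv1+N$. They form $r$ orbits under $\operatorname{Gal}(K/\mathbb Q_p)$, with coefficient rings*
$$\mathbb Z_p[\zeta_{p^i}+\zeta_{p^i}^{-1}],\qquad 1\le i\le r.$$
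*The cuspidal quotient $\mathbb T^0$ of $\mathbb T$ satisfies $\mathbb T^0/I\mathbb T^0\cong\mathbb Z/p^r\mathbb Z$.*

*Proof.* By Lemma 1 and Step 5, these forms are the $f_\theta$, indexed by the nontrivial $\theta$ up to inversion. By (7), the coefficient ring of $f_\theta$ is $\theta(\Lambda^+)$, and $\sigma(f_\theta)=f_{\sigma\circ\theta}$ for $\sigma\in\operatorname{Gal}(K/\mathbb Q_p)$. Two characters of $\Delta$ are conjugate exactly when they have the same order.

Finally, the elements of $\Lambda^+$ killed by every nontrivial $\theta$ are the multiples of $\nu=\sum_{\delta}[\delta]$. So $\mathbb T^0\cong\Lambda^+/(\nu)$, and the augmentation of $\nu$ is $p^r$. ∎

Thus the existence of a congruent cusp form and the size of the congruence module, which are inputs to the proof in [LW2], are consequences here.

**Remark** (not used above). Our isomorphism is the same as that of [LW2]. Let $\sigma$ be an element of the inertia group at $N$, with image $\delta\in\Delta$ under local class field theory. The isomorphism of [LW2] sends $[\delta]+[\delta^{-1}]$ to $(\operatorname{Tr}\rho_f(\sigma))_{f\in\mathcal F}$, where $\rho_f$ is the Galois representation attached to $f$.

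For $f\ne E$, Lemma 3(a) says that the local component of $f$ at $N$ is supercuspidal of depth zero and type $\pi_{\theta_f}$. Local–global compatibility [Ca] then gives $\operatorname{Tr}\rho_f(\sigma)=\theta_f(\delta)+\theta_f(\delta)^{-1}$. For $f=E$, both sides equal $2$. So the isomorphism of [LW2] is $\Phi^{-1}$. The corresponding comparison of automorphic and Galois actions is also made in [LPW].
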